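\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Rational quartics, pairs of lines and integral Hodge classes\\
on cubic threefold fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \setcounter{section}{-1}

\begin{abstract}
We give a short proof of Voisin's theorem that integral Hodge classes of degree
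$4$ are algebraic on a fourfold fibered over a curve in cubic threefolds or in
intersections of two quadrics. No condition on the singular fibers is needed.
The main point is to find, on a cubic threefold, a canonical family of
$1$-cycles of degree divisible by $3$ whose Abel-Jacobi map has rationally
connected general fiber. We obtain it from a vector bundle attached to a
rational quartic and two lines. Rational connectedness follows from a symmetry
exchanging the two lines.
\end{abstract}

\section{Introduction}

For a smooth projective complex variety $X$, let $Z^4(X)$ be the group of
integral Hodge classes of degree $4$ modulo classes of algebraic cycles. Voisin
established the following vanishing result.

\begin{theo}\label{voisin} {\rm (\cite{Vo})} Let $f:X\to\Gamma$ be a morphism
from a smooth projective fourfold onto a smooth curve, whose general fiber is a
smooth cubic in $\PP^4$ or a smooth intersection of two quadrics in $\PP^5$.
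Suppose that all singular points of the fibers are ordinary double points. Then
$Z^4(X)=0$.
\end{theo}

For cubics, Colliot-Th\'el\`ene and Pirutka \cite{CTP} removed the hypothesis on
the singular fibers, by combining the geometric results of \cite{Vo} with
algebraic $K$-theory. Our purpose is to give a simpler proof, which leads
directly to the stronger statement.

\begin{theo}\label{main} Theorem \ref{voisin} holds with no hypothesis on the
singular fibers.
\end{theo}

Let $Y$ be the generic fiber of $f$, a threefold over $k=\C(\Gamma)$. The
Abel-Jacobi invariants of $1$-cycles of degree $d$ on $Y$ lie in a torsor $J_d$
under the intermediate Jacobian. A Hodge class on $X$ gives a $k$-point of some
$J_d$, and one has to represent this point by a cycle defined over $k$. We keep
Voisin's idea of doing so with the theorem of Graber, Harris and Starr
\cite{GHS}. It reduces the problem to the following question, raised in
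\cite{Vo}.

\begin{question} Does $Y$ have the following property?

\smallskip\noindent
$(P_d)$ There are a smooth quasi-projective variety $M$ and a cycle
$\mathcal Z\in CH^2(M\times Y)$ of relative degree $d$, both defined over $k$,
such that the Abel-Jacobi map $\phi_{\mathcal Z}:M\to J_d$ is dominant with
rationally connected general fiber.
\end{question}

A variety, complete or not, is called rationally connected here if it is
geometrically irreducible and its smooth projective models are rationally
connected.

For a cubic, one can change signs and add plane sections, so that there are two
cases. For $d$ prime to $3$, Voisin appeals to the work of Markushevich,
Tikhomirov and Iliev on elliptic quintics \cite{MT}, \cite{IM}. For $d$ divisible
by $3$, she studies elliptic sextics on a general cubic. That argument uses
several degenerations, the geometry of intersections of theta divisors, and
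infinitesimal variations of Hodge structure. More recently, Li, Lin, Pertusi and
Zhao \cite{LLPZ} found another source of families. They show that the moduli
spaces of Bridgeland stable objects of primitive class in the Kuznetsov component
have Fano varieties as general Abel-Jacobi fibers, once their dimension
exceeds $5$.

We prove $(P_d)$ for all $d$ and all smooth cubics by one elementary
construction (Theorem \ref{cubic}). The syzygies of the six quadrics containing
a rational normal quartic $R\subset Y$ define a vector bundle $E_R$. Given two
general lines $\ell,m\subset Y$, we find a second quartic $R'$ and a vector
bundle $G$ with two presentations
$$0\to E_R\to G\to\cI_m\to0,\qquad 0\to E_{R'}\to G\to\cI_\ell\to0.$$
The cycle $c_2(G)$ has degree $15$. Fix its Abel-Jacobi invariant, and consider
the maximal rationally connected (MRC) fibration of the resulting family of
bundles. By the first sequence, the image of $G$ in the base of this fibration
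depends only on $m$. By the second, it depends only on $\ell$. So the base is a
point.

This argument uses the rational connectedness of the general Abel-Jacobi fiber
for quartics, which is due to Iliev and Markushevich \cite{IM} (see also
\cite{HRS2}). We reprove it, since the transformation $R\mapsto R'$ makes the
proof short.

\begin{rema}{\rm The description of $J_d$ by the Picard scheme of the surface of
lines is taken from \cite{CTP}. Birational maps between moduli spaces obtained
from extensions, including one-dimensional extension groups, are a main tool of
\cite{LLPZ}, and $R\mapsto R'$ is an elementary map of that kind. The link between
quartics, Pfaffian equations and Fano threefolds of degree $14$ is classical; see
\cite{Pu}, \cite{IM}, \cite{Ku}. We have not seen the symmetry argument elsewhere.
The theorem of \cite{Vo} on elliptic sextics is neither used nor reproved here,
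and we do not discuss the results of \cite{Vo} on the diagonal, which play no role
in Theorem \ref{voisin}.}
\end{rema}

Apart from standard Hodge theory and the general theory of rationally connected
varieties \cite{Ko}, \cite{GHS}, we quote only the classical results on lines and
conics recalled in Theorem \ref{classical}, and the irreducibility of the variety
of rational quartics on a cubic \cite{HRS1}. Section \ref{prelim} reduces Theorem
\ref{main} to a statement on the generic fiber and settles the case of two
quadrics. Section \ref{seccubic} deals with cubics.

\section{Preliminaries on lines and integral Hodge classes}\label{prelim}

Let $k$ be a field whose algebraic closure is isomorphic to $\C$, for instance
$\C$ or $\C(\Gamma)$. Fixing such an isomorphism allows us to use complex geometry
over $\bar k$. Let $Y$ be a smooth cubic in $\PP^4_k$ or a smooth intersection of
two quadrics in $\PP^5_k$, with hyperplane class $h$. Its lines form a smooth
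projective geometrically connected surface $F$. If $p$ and $q$ are the projections
of the universal line to $F$ and $Y$, we put
$$\lambda=p_*q^*:CH^2(Y)\to\Pic F,$$
and we use the same letter in cohomology.

Over $\C$, the group $H^4(Y,\Z)$ is freely generated by the class of a line. It is
mapped injectively to $H^2(F,\Z)$, since $\lambda(h^2)$ is the Pl\"ucker class.
Thus $\lambda$ sends the $1$-cycles of degree $d$ into a single component $J_d$ of
the Picard scheme of $F$. This component is defined over $k$ and is a torsor under
the abelian variety $J_0$. A family $\mathcal Z\in CH^2(M\times Y)$ of cycles of
degree $d$, with $M$ smooth, gives a line bundle on $M\times F$, hence a morphism
$$\phi_{\mathcal Z}:M\to J_d,\qquad t\mapsto\lambda(\mathcal Z_t).$$
Part (i) of the next statement identifies it with the usual Abel-Jacobi map.

\begin{theo}\label{classical} {\rm (\cite[Theorem 11.19]{CG} for cubics;
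\cite{Re} and \cite[Theorem 4.5]{BW} for two quadrics)}

(i) Over $\C$, the map $\lambda:H^3(Y,\Z)\to H^1(F,\Z)$ is an isomorphism, and
$F\to J_1$, $\ell\mapsto\lambda(\ell)$, is an Albanese map.

(ii) If $Y$ is an intersection of two quadrics, then $F\to J_1$ is an isomorphism.
The classes of conics form a smooth curve $C\subset J_2$ of genus $2$, and this
inclusion induces isomorphisms $\Pic^n_C\cong J_{2n}$ for all $n$.
\end{theo}

Now let $f:X\to\Gamma$ be as in Theorem \ref{main} and let $k=\C(\Gamma)$. By
Tsen's theorem, finite extensions of $k$ have trivial Brauer group. In particular
the hyperplane class of the geometric generic fiber descends to $k$, so the
generic fiber $Y$ is of the above type. The following criterion is a variant of
those in \cite{Vo} and \cite{CTP}. In its proof, the Lefschetz theorem on
$(1,1)$-classes takes the place of normal functions.

\begin{theo}\label{criterion} Assume that, for all $d$, every $k$-point of $J_d$
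belongs to $\lambda(CH^2(Y))$. Then $Z^4(X)=0$.
\end{theo}

{\bf Proof.} Let $\alpha\in H^4(X,\Z)$ be a Hodge class, of degree $d$ on the
smooth fibers. Let $U\subset\Gamma$ be a sufficiently small affine open set and
let $g:\mathcal F\to U$ be the family of surfaces of lines. The universal line
extends to a correspondence between $X$ and a smooth projective compactification
of $\mathcal F$, which sends $\alpha$ to an integral Hodge class of degree $2$.
Hence $\lambda(\alpha|_{X_U})=c_1(L)$ for an algebraic line bundle $L$ on
$\mathcal F$. The restriction of $L$ to the generic fiber $F$ is a $k$-point of
$J_d$, so it equals $\lambda(z)$ for a cycle $z$ on $Y$. Let $\bar z$ be the
closure of $z$ in $X$ and put $\beta=\alpha-[\bar z]$. After shrinking $U$, we
have $\lambda(\beta|_{X_U})=0$.

As $U$ is an affine curve, the Leray spectral sequences reduce to exact sequences
$$\begin{array}{c}
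0\to H^1(U,R^3f_*\Z)\to H^4(X_U,\Z)\to H^0(U,R^4f_*\Z)\to0,\\[3pt]
0\to H^1(U,R^1g_*\Z)\to H^2(\mathcal F,\Z)\to H^0(U,R^2g_*\Z)\to0,
\end{array}$$
and $\lambda$ maps the first to the second. It is injective on the right, and
bijective on the left by Theorem \ref{classical}(i). Therefore $\beta|_{X_U}=0$,
and the next lemma concludes the proof.
\cqfd

\begin{lemm} A Hodge class $\beta\in H^4(X,\Z)$ which vanishes on $X_U$ is
algebraic.
\end{lemm}

{\bf Proof.} Put $D=X\setminus X_U$ and consider the exact sequence
$$H^3(X)\to H^3(X_U)\stackrel{\partial}{\to}H_4(D)\stackrel{i_*}{\to}H^4(X)
\to H^4(X_U).$$
Write $\beta=i_*\gamma$ with $\gamma\in H_4(D,\Z)$. We show that $\gamma$ is
algebraic, that is, a combination of classes of surfaces in $D$.

We first use rational coefficients. If $\widetilde D$ is a desingularization of
$D$, then $\beta$ comes from $H^2(\widetilde D,\Q)$ by \cite[8.2.8]{De}. It comes
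from a Hodge class by semisimplicity, hence from a $\Q$-divisor. So $\gamma$ is
algebraic modulo the image of $\partial$. Now $H^3(X,\Q)$ surjects onto
$H^0(U,R^3f_*\Q)$ by \cite[4.1.1]{De}, and $R^2f_*\Q$ is generated over $U$ by an
ample class $a$ of $X$. It follows that
$${\rm Im}\,\partial=\partial\big(a\cup f^*H^1(U,\Q)\big)\subset a\cap H_6(D,\Q),$$
which consists of algebraic classes. Thus $N\gamma$ is algebraic in $H_4(D,\Z)$
for some $N>0$.

Restrict $\gamma$ to a small enough smooth dense open set $D^0\subset D$. We get
an $N$-torsion class in $H_4^{BM}(D^0,\Z)=H^2(D^0,\Z)$. Such a class comes from
$H^1(D^0,\mu_N)$, so it is the Chern class of the algebraic line bundle associated
with an \'etale $\mu_N$-cover. It therefore vanishes after shrinking $D^0$. Then
$\gamma$ comes from $H_4(D\setminus D^0,\Z)$, and it is algebraic because
$\dim(D\setminus D^0)\leq2$.
\cqfd

Property $(P_d)$ enters through the following argument of \cite{Vo}.

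\begin{lemm}\label{lift} If $Y$ satisfies $(P_d)$ over $k=\C(\Gamma)$, then
$J_d(k)\subset\lambda(CH^2(Y))$.
\end{lemm}

{\bf Proof.} We may assume $M$ projective, by compactifying it and taking the
closure of $\mathcal Z$. Then $\phi_{\mathcal Z}$ has smooth rationally connected
fibers over a dense open set $J^0\subset J_d$. By the moving lemma, a point
$\xi\in J_d(k)$ is rationally equivalent to a $0$-cycle $\sum n_ix_i$ supported on
$J^0$. Each residue field $k(x_i)$ is the function field of a complex curve, and a
smooth projective rationally connected variety over such a field has a rational
point \cite{GHS}. So $x_i$ lifts to a point $y_i\in M$ with the same residue
field. Put $z=\mathcal Z_*(\sum n_iy_i)$. Then $\lambda(z)$ is the sum, in the
Picard scheme, of the geometric points of $\sum n_ix_i$. This sum is invariant
under rational equivalence, so $\lambda(z)=\xi$.
\cqfd

\begin{coro}\label{quadrics} Theorem \ref{main} holds for intersections of two
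quadrics.
\end{coro}

{\bf Proof.} We check the hypothesis of Theorem \ref{criterion}, using Theorem
\ref{classical}(ii). If $d$ is odd, a change of sign and the addition of a
multiple of $h^2$ reduce us to $d=1$, and $J_1(k)=F(k)$.

Let $d=2n$. The conics of $Y$ are cut out by the planes contained in the quadrics
of the pencil. The rulings of these quadrics are parameterized by a curve of genus
$2$, and the planes of one ruling form a $\PP^3$. The curve of rulings thus maps
onto $C$, and this map is an isomorphism by the Hurwitz formula. Hence the fibers
of the family of conics over a dense open set $C^0\subset C$ are Severi-Brauer
varieties. By Tsen's theorem, a $k$-point of $J_{2n}=\Pic^n_C$ is the class of a
divisor $\sum n_ix_i$, which we may move into $C^0$, and each $x_i$ is the class
of a conic defined over $k(x_i)$. The corresponding sum of conics is the required
cycle.
\cqfd

\section{On rational quartics and the Abel-Jacobi map of a cubic threefold}
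\label{seccubic}

\begin{theo}\label{cubic} Let $Y$ be a smooth cubic threefold over a field $k$
with $\bar k\cong\C$. Then $Y$ satisfies $(P_d)$ for every $d$.
\end{theo}

\begin{rema}{\rm The families constructed below involve no choice of a line or of
a quartic, so they are defined over $k$. Their properties can be checked over
$\bar k=\C$, and all points, lines and fibers in the proof are geometric.}
\end{rema}

{\bf Proof of Theorem \ref{cubic}.} Replacing $\mathcal Z$ by
$\pm\mathcal Z+nh^2$ turns $(P_d)$ into $(P_{\pm d+3n})$. It is therefore enough
to prove $(P_4)$ and $(P_{15})$.

Let $H$ be the open subset of the Hilbert scheme of $Y$ which parameterizes
rational normal quartics. It is irreducible of dimension $8$ by
\cite[Section 7]{HRS1}. It is smooth, because $H^1(N_{R/Y})$ is dual to
$H^0(N_{R/Y}(-2))$ and
$N_{R/Y}(-2)\subset N_{R/\PP^4}(-2)=\cO_{\PP^1}(-2)^3$.

The ideal of $R\in H$ is generated by a $6$-dimensional space $V$ of quadrics. As
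$R$ is smooth of codimension $2$ in $Y$, the exact sequence
\begin{equation}\label{syz}
0\to E_R^*\to V\otimes\cO_Y(1)\to\cI_R(3)\to0
\end{equation}
defines a vector bundle $E_R$ of rank $5$ on $Y$. Its Chern classes in the Chow
ring are
\begin{equation}\label{chern}
c_1(E_R)=-3h,\qquad c_2(E_R)=6h^2-R.
\end{equation}
We need two properties of these bundles. Their proofs are direct computations,
given after the proof of the theorem.

\begin{lemm}\label{line} Let $\ell\subset Y$ be a line disjoint from $R$.

(i) The space $\Hom(E_R,\cI_\ell)$ is spanned by one surjective map. Its kernel
$B_{R,\ell}$ is locally free.

(ii) The spaces $\Ext^i(\cI_\ell,E_R)$ and $\Ext^i(\cI_\ell,B_{R,\ell})$ vanish
for $i\neq1$. For $i=1$, their dimensions are $2$ and $1$ respectively.
\end{lemm}

\begin{lemm}\label{open} The bundle $E_R$ determines $R$. If
$(\mathcal E_s)_{s\in S}$ is a flat family of coherent sheaves on $Y$
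parameterized by a smooth variety, the set of $s$ such that
$\mathcal E_s\cong E_{R_s}$ for some $R_s\in H$ is open, and $s\mapsto R_s$ is a
morphism on this set.
\end{lemm}

Let $Z\subset H\times F\times F$ be the set of triples $(R,\ell,m)$ such that
$R\cap\ell=\emptyset$ and
$$B_{R,\ell}\cong B_{R',m}\quad\hbox{for some $R'\in H$ disjoint from $m$.}$$
Calling this common bundle $B$, we then have two nonsplit extensions
\begin{equation}\label{exchange}
0\to B\to E_R\to\cI_\ell\to0,\qquad 0\to B\to E_{R'}\to\cI_m\to0.
\end{equation}

\begin{lemm}\label{involution} The set $Z$ is open and dense. The quartic $R'$ is
unique, $\iota(R,\ell,m)=(R',m,\ell)$ is an algebraic involution of $Z$, and
\begin{equation}\label{class}
R+\ell=R'+m\quad\hbox{in }CH^2(Y).
\end{equation}
\end{lemm}

{\bf Proof.} A general line $\ell$ is free, so it misses a given $R$, and then
$(R,\ell,\ell)\in Z$. Thus $Z$ is not empty. At a point of $Z$, Lemma
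\ref{line}(ii), applied to $(R',m)$, shows that $E_{R'}$ is the only nonsplit
extension of $\cI_m$ by $B_{R,\ell}$. Hence $R'$ is unique by Lemma \ref{open}.

By semicontinuity, the groups $\Ext^i(\cI_m,B_{R,\ell})$ with $i\neq1$ still vanish
at nearby triples. The groups $\Ext^1$ then form a line bundle, and the nonsplit
extensions form a flat family. By Lemma \ref{open}, its members near the given
point are of the form $E_{R'}$, where $R'$ varies algebraically and stays disjoint
from $m$. By Lemma \ref{line}(i), these triples lie in $Z$. So $Z$ is open and
$\iota$ is a morphism, which is an involution by definition. Finally, (\ref{chern})
and (\ref{exchange}) give $6h^2-R-\ell=c_2(B)=6h^2-R'-m$.
\cqfd

Our first use of $\iota$ is a proof of $(P_4)$.

\begin{prop}\label{quartic} {\rm (cf. \cite{IM}, \cite{HRS2})} The map
$\phi:H\to J_4$, $R\mapsto\lambda(R)$, is dominant with rationally connected
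general fiber.
\end{prop}

{\bf Proof.} For general $(\ell,m)$, the map $R\mapsto R'$ is a birational
automorphism of $H$. By (\ref{class}), it covers the translation of $J_4$ by
$\lambda(\ell-m)$. These translations generate $J_0$ by Theorem
\ref{classical}(i), so $\phi$ is dominant.

Factor $\phi$ as $H\to J'\to J_4$, where $J'$ is the normalization of $J_4$ in the
algebraic closure of $\C(J_4)$ in $\C(H)$. Our translations lift to automorphisms
of $J'$. The branch locus of the finite map $J'\to J_4$ is thus invariant under
$J_0$, hence empty. For fixed general $(R,m)$, the map $\ell\mapsto R'$ lifts the
Albanese map $\ell\mapsto\lambda(R-m+\ell)$ to $J'$ over a dense open set
$F^0\subset F$. As $\pi_1(F^0)\to\pi_1(J_4)$ is surjective, we get $J'=J_4$. So the
general fiber of $\phi$ is irreducible, of dimension $8-5=3$.

It remains to find a rationally connected threefold in $H$ through any given $R$,
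since $\phi$ must contract it. The ideal of $R$ is generated by the $2\times2$
minors of a $2\times4$ matrix $A$ of linear forms. The equation $\Phi$ of $Y$ is a
combination of these six minors with linear coefficients. Arranging the
coefficients, with suitable signs, in a skew-symmetric $4\times4$ matrix $A'$, we
obtain
\begin{equation}\label{pf}
\Phi={\rm Pf}(\omega),\qquad
\omega=\begin{pmatrix}0&A\\-{}^tA&A'\end{pmatrix}.
\end{equation}
Let $T\subset G(2,6)$ be the scheme of planes $P\subset\C^6$ which are isotropic
for all the forms $\omega(x)$, $x\in\C^5$. It is an intersection of five Pl\"ucker
hyperplanes. In a basis adapted to any $P\in T$, the matrix $\omega$ again has the
shape (\ref{pf}), with a block $A_P$ in place of $A$. If the hyperplanes were not
transverse at $P$, we would have $P\subset\ker\omega(x)$ for some $x\neq0$. Then
$A_P(x)=0$, and $\Phi$ would be singular at $x$. Hence $T$ is a smooth threefold.
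It is connected by the Lefschetz theorem and $K_T=\cO_T(-1)$ by adjunction. So $T$
is Fano, hence rationally connected \cite[V.2.13]{Ko}.

Consider the open set of those $P\in T$ such that, for each nonzero $v\in P$, the
four linear forms $vA_P$ are independent. It contains the initial plane. For such
$P$, the minors of $A_P$ define a rational normal quartic $R_P\subset Y$, which is
identified with $\PP(P)$ by sending $[v]$ to the solution $x$ of $vA_P(x)=0$.

We check that $R_P$ determines $P$. Since $Y$ is smooth, $\omega(x)$ has rank $4$
at every $x\in Y$. The kernels form a rank $2$ subbundle
$\mathcal K\subset\cO_Y^6$. Their Pl\"ucker coordinates are the $4\times4$
Pfaffians of $\omega$, so $\det\mathcal K=\cO_Y(-2)$ and $\mathcal K|_{R_P}$ has
degree $-8$. The tautological bundle $\cO_{\PP(P)}(-1)$ is a subbundle of
$\mathcal K|_{R_P}$ with quotient of degree $-7$. It is thus the only line
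subbundle of degree $-1$, and its fibers span $P$. So $P\mapsto R_P$ is injective,
and its image is the threefold we wanted.
\cqfd

We turn to $(P_{15})$. Shrink $Z$ to the dense $\iota$-invariant open set where
$m\cap R$, $\ell\cap R'$ and $\ell\cap m$ are also empty. For $z=(R,\ell,m)\in Z$,
let $G_z$ be the extension
$$0\to B\to G_z\to\cI_\ell\oplus\cI_m\to0$$
whose two components are the extensions (\ref{exchange}). Both extension groups
have dimension $1$, so $G_z$ is well defined up to isomorphism, and
\begin{equation}\label{symmetry}
G_z\cong G_{\iota(z)}.
\end{equation}
The inverse images of $\cI_\ell$ and $\cI_m$ in $G_z$ give exact sequences
\begin{equation}\label{two}
0\to E_R\to G_z\to\cI_m\to0,\qquad 0\to E_{R'}\to G_z\to\cI_\ell\to0.
\end{equation}
They show that $G_z$ is locally free outside $m$ and outside $\ell$, hence
everywhere. In particular they do not split. Moreover $c_2(G_z)=6h^2-R+m$ has
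degree $15$.

We need a parameter space which remembers $G_z$ but not $z$, and the Quot scheme
provides one. The universal extension makes the $G_z$ into a vector bundle on
$Z\times Y$. Choose $n$ such that all the $G_z(n)$ are globally generated and have
no higher cohomology, and put $r=h^0(G_z(n))$. Let $\widetilde Z\to Z$ be the
$GL_r$-bundle of bases of $H^0(G_z(n))$. A basis presents $G_z$ as a quotient of
$\cO_Y(-n)^r$, which defines a morphism
$$\pi:\widetilde Z\to{\rm Quot}(\cO_Y(-n)^r).$$
The image $\pi(\widetilde Z_z)$ of the fiber over $z$ depends only on the
isomorphism class of $G_z$. Let $M$ be a smooth dense open subset, defined over
$k$, of the closure of $\pi(\widetilde Z)$, with $M\subset\pi(\widetilde Z)$. Let
$\mathcal Z\in CH^2(M\times Y)$ be the second Chern class of the universal
quotient.

\begin{prop}\label{fifteen} The map $\phi_{\mathcal Z}:M\to J_{15}$ is dominant
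with rationally connected general fiber.
\end{prop}

{\bf Proof.} The map
$$Z\to J_{15}\times F\times F,\qquad
(R,\ell,m)\mapsto(\lambda(6h^2-R+m),\ell,m)$$
differs from $\phi\times{\rm Id}\times{\rm Id}$ by an isomorphism of the target.
By Proposition \ref{quartic}, it is dominant with irreducible general fiber. So,
for general $\xi\in J_{15}$, the fiber $Z_\xi$ is irreducible and dominates
$F\times F$. It follows that the fiber $M_\xi$ is nonempty and irreducible, being
dominated by $\widetilde Z_\xi$.

Fix a general line $m$ and let $Z_{\xi,m}\subset Z_\xi$ be the corresponding fiber.
We claim that the closure of $\pi(\widetilde Z_{\xi,m})$ is rationally connected.
Let $H_m$ be the variety of quartics $R$ disjoint from $m$ with
$\phi(R)=\lambda(6h^2+m)-\xi$. It is rationally connected by Proposition
\ref{quartic}, and $Z_{\xi,m}$ is a dense open subset of $H_m\times F$. By Lemma
\ref{line}(ii), the spaces $\PP(\Ext^1(\cI_m,E_R))$ form a Zariski locally trivial
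$\PP^1$-bundle over $H_m$. The first sequence in (\ref{two}) defines a morphism
over $H_m$ from $Z_{\xi,m}$ to this bundle. Let $S$ be its image. Since $F$ is
irreducible, the general fiber of $S\to H_m$ is either one point or a dense subset
of $\PP^1$. So $S$ is birational to $H_m$ or to $H_m\times\PP^1$. The bundle $G_z$
is the middle term of the extension parameterized by the image of $z$ in $S$.
Therefore $\pi(\widetilde Z_{\xi,m})$ is the image of a $GL_r$-bundle over $S$,
which proves the claim.

Let $\rho:M_\xi\dashrightarrow\Sigma$ be the MRC fibration \cite[IV.5]{Ko}. Its
general fiber is rationally connected, and it contracts every rationally connected
subvariety through a very general point. By the claim, there is a rational map
$\psi:F\dashrightarrow\Sigma$ such that
$$\rho(\pi(\widetilde Z_z))=\psi(m)\quad\hbox{for general }z=(R,\ell,m)\in Z_\xi.$$
By (\ref{symmetry}), the involution $\iota$ preserves $Z_\xi$ and
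$\pi(\widetilde Z_z)=\pi(\widetilde Z_{\iota(z)})$. Hence $\psi(m)=\psi(\ell)$. As
$Z_\xi$ dominates $F\times F$, the map $\psi$ is constant. Thus $\Sigma$ is a point
and $M_\xi$ is rationally connected.
\cqfd

Propositions \ref{quartic} and \ref{fifteen} are $(P_4)$ and $(P_{15})$. Theorem
\ref{cubic} is now proved, subject to the two postponed lemmas.
\cqfd

{\bf Proof of Lemma \ref{line}.} (i) Let $x=(x_0,x_1,x_2)$ be linear equations of
$\ell$. We first show that the multiplication map
\begin{equation}\label{mult}
\langle x_0,x_1,x_2\rangle\otimes V\to H^0(\PP^4,\cI_{R\cup\ell/\PP^4}(3))
\end{equation}
is bijective. Suppose that $\sum x_iQ_i=0$ with $Q_i\in V$. By exactness of the
Koszul complex, $(Q_0,Q_1,Q_2)$ is the cross product $x\times y$ for a triple $y$
of linear forms. On $R$ we have $x\times y=0$ while $x$ vanishes nowhere, so
$y=cx$ on $R$ with $c\in H^0(\cO_R)=\C$. As $R$ spans $\PP^4$, we get $y=cx$ and
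$Q_i=0$. So (\ref{mult}) is injective. The cubics containing $R$ form a space of
dimension $35-13=22$. This space surjects onto $H^0(\cO_\ell(3))$, because
$V|_\ell$ contains two quadratic forms without common zero. Both sides of
(\ref{mult}) thus have dimension $18$.

The equation of $Y$ can therefore be written uniquely as $\Phi=\sum x_iQ_i$ with
$Q_i\in V$. The $Q_i$ are linearly independent. Otherwise $\Phi$ would have the
form $x'Q'+x''Q''$, and would be singular at a common zero of $x',x'',Q',Q''$.

A map $E_R\to\cI_\ell$ is a section of $E_R^*$ vanishing on $\ell$. By
(\ref{syz}), this is an element of $\langle x_0,x_1,x_2\rangle\otimes V$ whose
image under (\ref{mult}) is a multiple of $\Phi$. So $\Hom(E_R,\cI_\ell)$ is
spanned by
$$\sigma=\sum x_i\otimes Q_i.$$
The composition $V^*\otimes\cO_Y(-1)\to E_R\stackrel{\sigma}{\to}\cI_\ell$ is
already surjective, since the $Q_i$ are independent. Hence $\sigma$ is surjective.
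Its kernel $B=B_{R,\ell}$ is locally free because $\cI_\ell$ has homological
dimension $1$.

(ii) The sheaves $\cO_Y(-1)$, $\cI_R(1)$ and $\cI_\ell$ have no cohomology in any
degree. By (\ref{syz}) the same holds for $E_R^*(-2)$, then for $E_R$ by Serre
duality, and then for $B$. The normal bundle $N$ of $\ell$ in $Y$ has trivial
determinant, so for $W=E_R$ or $B$ we obtain
$$\Ext^i(\cI_\ell,W)=\Ext^{i+1}(\cO_\ell,W)=H^{i-1}(\ell,W|_\ell).$$
Restricting (\ref{syz}) to $\ell$ and dualizing gives
$$0\to\cO_\ell(-3)\to\cO_\ell(-1)^6\to E_R|_\ell\to0,$$
whence $h^0(E_R|_\ell)=2$ and $h^1(E_R|_\ell)=0$.

Since $\mathcal Tor_1(\cI_\ell,\cO_\ell)=\bigwedge^2N^*\cong\cO_\ell$, we also have
an exact sequence
$$0\to\cO_\ell\to B|_\ell\to E_R|_\ell\to N^*\to0,$$
whose last map is dual to the derivative $d\sigma:N\to E_R^*|_\ell$. Here $N$ and
$E_R^*|_\ell$ are the kernels of the surjections
$$\langle Q_0,Q_1,Q_2\rangle\otimes\cO_\ell(1)\to\cO_\ell(3),\qquad
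V\otimes\cO_\ell(1)\to\cO_\ell(3),$$
and the formula for $\sigma$ shows that $d\sigma$ is the natural inclusion. Its
cokernel is $\cO_\ell(1)^3$. So $B|_\ell$ is an extension of $\cO_\ell(-1)^3$ by
$\cO_\ell$, which gives $h^0(B|_\ell)=1$ and $h^1(B|_\ell)=0$.
\cqfd

{\bf Proof of Lemma \ref{open}.} The sheaf $\cI_R$ has no cohomology, so
(\ref{syz}) gives $H^i(E_R^*(-3))=V\otimes H^i(\cO_Y(-2))$ for all $i$. By Serre
duality, $H^0(E_R(1))=V^*$ and $E_R(1)$ has no higher cohomology. The first map in
(\ref{syz}) is thus the transpose of the evaluation map of $E_R(1)$, twisted by
$\cO_Y(1)$. Its degeneracy scheme is $R$, so $E_R$ determines $R$.

Suppose that $\mathcal E_{s_0}\cong E_R$. Near $s_0$, the sheaves $\mathcal E_s$
are locally free and the spaces $H^0(\mathcal E_s(1))$ form a vector bundle of
rank $6$. Trivializing it, we obtain a family of maps
$$u_s:\mathcal E_s^*\to\cO_Y(1)^6.$$
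The degeneracy scheme $R_s$ of $u_s$ has codimension $2$ for $s=s_0$, hence for
nearby $s$. By the Hilbert-Burch theorem, the $R_s$ form a flat family and
${\rm Coker}\,u_s=\cI_{R_s}(3)$. Near $s_0$ we have $R_s\in H$, since $H$ is open
in the Hilbert scheme, and $H^0(\mathcal E_s^*(-1))=0$ by semicontinuity. The six
quadrics defining $\cO_Y(1)^6\to\cI_{R_s}(3)$ are then independent, so they form a
basis of $H^0(\cI_{R_s}(2))$. Hence $\mathcal E_s\cong E_{R_s}$.
\cqfd

\subsection{Application: Fourfolds fibered in cubic threefolds}

{\bf Proof of Theorem \ref{main}.} The case of two quadrics is Corollary
\ref{quadrics}. In the case of cubics, Theorem \ref{cubic} applies to the generic
fiber $Y$ over $k=\C(\Gamma)$. By Lemma \ref{lift}, every $k$-point of every $J_d$
comes from $CH^2(Y)$. Theorem \ref{criterion} then gives $Z^4(X)=0$.
\cqfd

\begin{rema}{\rm As in \cite{Vo} and \cite{CTP}, the result can be restated in
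terms of unramified cohomology. The group $CH_0(X)$ is supported on a curve, so
$H^3_{nr}(X,\Z/n\Z)$ is isomorphic to the $n$-torsion of $Z^4(X)$ by \cite{CTV}.
It therefore vanishes for all $n\geq1$.}
\end{rema}

\begin{thebibliography}{99}

\bibitem{BW} O. Benoist, O. Wittenberg. Intermediate Jacobians and rationality
over arbitrary fields, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{CG} H. Clemens, P. Griffiths. The intermediate Jacobian of the cubic
threefold, Ann. of Math. 95 (1972), 281--356.

\bibitem{CTP} J.-L. Colliot-Th\'el\`ene, A. Pirutka. Troisi\`eme groupe de
cohomologie non ramifi\'ee d'un solide cubique sur un corps de fonctions d'une
variable, \'Epijournal G\'eom. Alg\'ebrique 2 (2018), Article 13.

\bibitem{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin. Cohomologie non ramifi\'ee et
conjecture de Hodge enti\`ere, Duke Math. J. 161 (2012), 735--801.

\bibitem{De} P. Deligne. Th\'eorie de Hodge II, III, Publ. Math. IH\'ES 40 (1971),
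5--57, and 44 (1974), 5--77.

\bibitem{GHS} T. Graber, J. Harris, J. Starr. Families of rationally connected
varieties, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{HRS1} J. Harris, M. Roth, J. Starr. Curves of small degree on cubic
threefolds, Rocky Mountain J. Math. 35 (2005), 761--817.

\bibitem{HRS2} J. Harris, M. Roth, J. Starr. Abel-Jacobi maps associated to smooth
cubic threefolds, arXiv:math/0202080.

\bibitem{IM} A. Iliev, D. Markushevich. The Abel-Jacobi map for a cubic threefold
and periods of Fano threefolds of degree 14, Doc. Math. 5 (2000), 23--47.

\bibitem{Ko} J. Koll\'ar. {\it Rational curves on algebraic varieties}, Springer
(1996).

\bibitem{Ku} A. Kuznetsov. Derived categories of cubic and $V_{14}$ threefolds,
Proc. Steklov Inst. Math. 246 (2004), 171--194.

\bibitem{LLPZ} C. Li, Y. Lin, L. Pertusi, X. Zhao. Higher dimensional moduli
spaces on Kuznetsov components of Fano threefolds, arXiv:2406.09124.

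\bibitem{MT} D. Markushevich, A. Tikhomirov. The Abel-Jacobi map of a moduli
component of vector bundles on the cubic threefold, J. Algebraic Geom. 10 (2001),
37--62.

\bibitem{Pu} P. Puts. On some Fano-threefolds that are sections of Grassmannians,
Indag. Math. 44 (1982), 77--90.

\bibitem{Re} M. Reid. {\it The complete intersection of two or more quadrics},
Thesis, Cambridge (1972).

\bibitem{Vo} C. Voisin. Abel-Jacobi map, integral Hodge classes and decomposition
of the diagonal, J. Algebraic Geom. 22 (2013), 141--174.

\end{thebibliography}
\end{document}
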